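\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rn}{{\R^n}}
\newcommand{\gen}{\mathcal G}
\newcommand{\test}{\mathcal D}
\newcommand{\testX}{\mathcal T}
\newcommand{\schw}{\mathcal S}
\newcommand{\poly}{\mathcal P}
\newcommand{\trig}{\mathcal E}
\newcommand{\op}{\mathcal O}
\newcommand{\opw}{\op_w}
\newcommand{\opwp}{\op_w^+}
\newcommand{\parta}{\partial^\alpha}
\newcommand{\domain}{\C^n_w}
\DeclareMathOperator{\ima}{Im}

\begin{document}

\title{Subspaces with equal closure, without quasi-analytic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

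\begin{abstract}
We give a short and self-contained proof of de~Jeu's theorem on subspaces with equal closure and of the density theorem on which it rests, for all types of weights and in any dimension. The main step is to write down polynomials that converge, with all their derivatives, to $\exp i(\lambda,x)$ in the norm given by a quasi-analytic weight. They are products of rescaled copies of $1+iy-y^2$. The Denjoy--Carleman theorem, vector-valued integration, and Fourier transforms of distributions are not needed.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:introduction}

Let $\poly$ be the space of polynomials on $\Rn$ and $\test$ the space of compactly supported smooth functions. De~Jeu \cite{deJeu} showed that many approximation theorems are instances of the identity
\begin{equation}\label{eq:translation}
\overline{\sum_{g\in\gen}\poly\cdot g}=\overline{\sum_{g\in\gen}\test\cdot g}
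\end{equation}
for a subset $\gen$ of a topological vector space, or of a variant in which some copies of $\poly$ are replaced by spans of exponentials. The hypothesis of his main theorem \cite[Theorem~5.1]{deJeu} is that each map $f\mapsto f\cdot g$ is continuous on a suitable weighted space $\opw$ of smooth functions. Nearly all the work lies in the density theorem \cite[Theorem~4.13]{deJeu}, which lists dense subspaces of $\opw$ according to the decay of the weight $w$. We prove both theorems here, starting from the definitions.

The hardest part of the density theorem says that $\poly$ is dense when $w$ is quasi-analytic. On the real line this condition reads
\begin{equation}\label{eq:introseries}
\sum_{m=1}^\infty M_m^{-1/m}=\infty,\qquad M_m=\sup_{x}\,|x|^m w(x).
\end{equation}
The proof in \cite{deJeu} is by duality. A functional that annihilates $\poly$ is viewed as a tempered distribution. Its Fourier transform is identified by a vector-valued integral, after $w$ has been enlarged so as to make $\opw$ complete. The derivatives of the transform are then estimated, and a Denjoy--Carleman theorem in several variables shows that it vanishes.

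We approximate directly instead. Trigonometric polynomials are dense by periodization, so the task is to approximate a single exponential by polynomials. Take $n=1$ and $\sup w=1$, and suppose all $M_m$ are positive. Euler's method suggests approximating $e^{itx}$ by $\prod_m(1+it_mx)$, with small steps $t_m$ that add up to $t$. Such a product is hard to control, since every factor has modulus greater than $1$ away from the origin. We therefore replace $1+iy$ by
\begin{equation}\label{eq:q}
q(y)=1+iy-y^2,\qquad |q(y)|^2=1-y^2+y^4\leq\max(1,|y|)^4\quad(y\in\R).
\end{equation}
Now only the factors with $|t_mx|>1$ contribute to the growth of $\prod_m q(t_mx)$. If $|t_m|\leq a_m$, where $a_m=M_{m-1}/M_m$, then the resulting bound telescopes, because the $a_m$ are nonincreasing:
\begin{equation*}
\prod_m\max(1,a_m|x|)=\sup_{r\geq0}\frac{|x|^r}{M_r}\leq\frac1{w(x)}.
\end{equation*}
By Carleman's inequality, \eqref{eq:introseries} gives $\sum a_m=\infty$. Thus any $t$ can be reached by arbitrarily small steps with $|t_m|\leq a_m$. Using only every fourth $a_m$, we get polynomials that are bounded by $w^{-1/2}$ and converge locally uniformly to $e^{itx}$, and these converge in the weighted norm. Derivatives are handled by the product rule, and several variables by multiplying $n$ such products.

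Let us place this argument in the literature. Polynomial density in spaces of type $\opw$ for quasi-analytic weights goes back to Zapata \cite{Zapata}, with simplifications by Nachbin \cite{Nachbin}. Their proofs depend on the Denjoy--Carleman theorem, as does the proof of the $L_p$-version in \cite{deJeuMoments}. Koehler and Wu \cite{KoehlerWu} obtain rates of approximation in $L_2$ from a quantitative form of that theorem, which they prove by complex analysis. Explicit approximation by Taylor expansion, as in Musin \cite{Musin}, treats weights that decay faster than every exponential, a much smaller class.

Most of our ingredients are old. The function $\sup_r|x|^r/M_r$ is Ostrowski's \cite{Ostrowski}. The ratios $M_{m-1}/M_m$ serve as lengths in real-variable treatments of quasi-analytic classes; see \cite{Bang} and \cite[Section~1.3]{Hormander}. The polynomial $q$ is the amplification factor of Matsuno's difference scheme \cite{Matsuno}, and the bound $|q|\leq1$ on $[-1,1]$ expresses the well-known stability of that scheme. Passing to every $K$th term of a divergent series is the device that shows that roots of quasi-analytic weights are quasi-analytic \cite[Proposition~3.11]{deJeu}. The cut-off argument for the density of $\test$ is Zapata's. The passage from polynomials to exponentials with a somewhere dense set of frequencies follows an $L_p$-argument in \cite[Section~2]{deJeuMoments}, attributed there to C.~Berg. What we have not seen before is the use of products of $q$, with these steps, to solve the weighted approximation problem (Proposition~\ref{prop:key}).

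Sections~\ref{sec:basics} and~\ref{sec:weights} contain the definitions and three short lemmas. The density theorem is proved in Section~\ref{sec:density} and the main theorem in Subsection~\ref{subsec:main}. The argument gives density in a somewhat finer topology than that of \cite{deJeu}. This lets us recover, in Subsection~\ref{subsec:automatic}, the versions of the main theorem that have no continuity hypothesis. The classification of quasi-analytic weights by logarithmic integrals is a separate result of \cite{deJeu}, which we neither use nor reprove.

\section{Notations and an auxiliary result}\label{sec:basics}

We write $(\,.\,,\,.\,)$ for the standard bilinear form on $\C^n$, $\|\,.\,\|$ for the Euclidean norm, and $u_1,\ldots,u_n$ for the standard basis. For $\lambda\in\C^n$ put $e_{i\lambda}(x)=\exp i(\lambda,x)$ $(x\in\Rn)$. For $E\subset\C^n$ let $\trig(E)$ be the span of the $e_{i\lambda}$ with $\lambda\in E$. A subset of $\Rn$ is \emph{somewhere dense} if its closure has an interior point.

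The Schwartz space $\schw$ and the space $C^\infty(\Rn)$ carry their usual Fr\'echet topologies. Topological vector spaces are complex and may fail to be Hausdorff. The annihilator $L^\perp$ of a subspace $L$ consists of the continuous linear functionals that vanish on $L$. The sequential closure of $L$ is the set of limits of sequences in $L$.

Beyond calculus, the proof of the main theorem uses the Arzel\`a--Ascoli theorem, the Hahn--Banach theorem (once), and the fact that the Fourier series of a smooth periodic function converges to it uniformly with all derivatives. It also uses Carleman's inequality \cite[Theorem~334]{HLP}. Any constant will do there, and we recall a standard proof.

\begin{lemma}\label{lem:carleman}
For positive numbers $a_m$ one has $\sum_{m\geq1}(a_1\cdots a_m)^{1/m}\leq 2e\sum_{m\geq1}a_m$.
\end{lemma}

\begin{proof}
Since $m!\geq(m/e)^m$, the inequality of the arithmetic and geometric means for $a_1,2a_2,\ldots,ma_m$ gives $(a_1\cdots a_m)^{1/m}\leq em^{-2}\sum_{l\leq m}la_l$. Sum over $m$ and use $\sum_{m\geq l}m^{-2}\leq2/l$.
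\end{proof}

\section{Weights and the spaces $\opw$}\label{sec:weights}

\subsection{Definitions and a convergence criterion}

A \emph{weight} is any bounded function $w:\Rn\to[0,\infty)$. It need not be measurable and it may have zeros. The space $\opw$ consists of all $f\in C^\infty(\Rn)$ such that $\parta f\cdot w$ vanishes at infinity for every multi-index $\alpha$. Its topology is defined by the seminorms
\begin{equation*}
p_\alpha(f)=\sup_{x\in\Rn}|\parta f(x)|\,w(x).
\end{equation*}
We write $\opwp$ for the same vector space with the finer topology defined by the $p_\alpha$ together with the seminorms of $C^\infty(\Rn)$. It is locally convex and metrizable, and it has the following dominated convergence property.

\begin{lemma}\label{lem:dominated}
Let $f_1,f_2,\ldots\in C^\infty(\Rn)$ converge pointwise to $f$. Suppose that, for each $\alpha$, the function $F_\alpha=\sup_k|\parta f_k|$ is bounded on compact sets and $F_\alpha w$ vanishes at infinity. Then $f$ and the $f_k$ are in $\opw$, and $f_k\to f$ in $\opwp$.
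\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem every subsequence has a further subsequence that converges in $C^\infty(\Rn)$, necessarily to $f$. Hence $f_k\to f$ in $C^\infty(\Rn)$, and $|\parta f|\leq F_\alpha$. As $w$ is bounded, it follows that $\limsup_k p_\alpha(f_k-f)\leq2\sup_{\|x\|>R}F_\alpha(x)w(x)$ for every $R$. Let $R\to\infty$.
\end{proof}

The following two classes of weights are those of \cite[Section~3.1]{deJeu}.

\begin{definition}\label{def:weights}
Let $w$ be a weight and put $M_w(v,m)=\sup_x|(v,x)|^m w(x)\in[0,\infty]$.
\begin{enumerate}
\item $w$ is \emph{quasi-analytic} if there is a basis of $\Rn$ each element $v$ of which satisfies
\begin{equation}\label{eq:divergent}
\sum_{m=1}^\infty M_w(v,m)^{-1/m}=\infty.
\end{equation}
Here $1/0=\infty$ and $1/\infty=0$.
\item $w$ is \emph{holomorphic} if $e^{\epsilon\|x\|}w(x)$ is bounded for some $\epsilon>0$. The supremum of such $\epsilon$ is denoted by $\tau_w$.
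\end{enumerate}
We put $\domain=\{\lambda\in\C^n\mid\|\ima\lambda\|<\tau_w\}$ if $w$ is holomorphic, and $\domain=\Rn$ otherwise.
\end{definition}

A holomorphic weight satisfies $M_w(v,m)\leq C(m\|v\|/\epsilon)^m$, so it is quasi-analytic. Multiplying $w$ by a positive constant affects neither \eqref{eq:divergent} nor the spaces $\opw$ and $\opwp$.

\subsection{Step lengths for quasi-analytic weights}

The hypothesis \eqref{eq:divergent} is used only through the next lemma.

\begin{lemma}\label{lem:steps}
Let $w\leq1$ be a weight, let $v\in\Rn$ satisfy \eqref{eq:divergent}, and let $K\geq1$ be an integer. Then there are $b_1\geq b_2\geq\cdots>0$ with $\sum_m b_m=\infty$ such that
\begin{equation}\label{eq:steps}
w(x)\prod_{m=1}^N\max\bigl(1,b_m|(v,x)|\bigr)^K\leq1\quad(x\in\Rn,\ N\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Write $s=|(v,x)|$. If $sw$ vanishes identically, take $b_m=1$. Otherwise the numbers $M_m=M_w(v,m)$ $(m\geq1)$ are positive. They are also finite: we have $M_m\leq1+M_l$ for $m\leq l$, so one infinite $M_m$ would leave only finitely many nonzero terms in \eqref{eq:divergent}. Put $M_0=1$ and $a_m=M_{m-1}/M_m$.

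From $(s^mw)^2=(s^{m-1}w)(s^{m+1}w)$ we get $M_m^2\leq M_{m-1}M_{m+1}$, so the $a_m$ are nonincreasing. Since $a_1\cdots a_m=1/M_m$, Lemma~\ref{lem:carleman} and \eqref{eq:divergent} give $\sum a_m=\infty$. Take $b_m=a_{Km}$. Then $K\sum b_m\geq\sum_{l\geq K}a_l=\infty$. For fixed $x$ and $N$, the indices $l\leq KN$ with $a_ls>1$ are $1,\ldots,r$ for some $r\geq0$, and
\begin{equation*}
w(x)\prod_{m=1}^N\max(1,b_ms)^K\leq w(x)\prod_{l=1}^{KN}\max(1,a_ls)=\frac{w(x)s^r}{M_r}\leq1.\qedhere
\end{equation*}
\end{proof}

In particular, if $w$ is quasi-analytic, then $|(v,x)|^Nw(x)$ is bounded for every $N$ and every $v$ in a basis. Hence $\|x\|^Nw(x)$ vanishes at infinity for every $N$, and $\poly\subset\opw$.

\section{Density in $\opw$}\label{sec:density}

\subsection{Polynomial approximation of exponentials}

Let $q$ be the polynomial in \eqref{eq:q}.

\begin{lemma}\label{lem:product}
Let $\xi_1,\ldots,\xi_r\in\Rn$ have sum $\lambda$. Put $\sigma=\sum_l\|\xi_l\|$, $\delta=\max_l\|\xi_l\|$, and $P(x)=\prod_l q\bigl((\xi_l,x)\bigr)$. Then, with $0^0=1$,
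\begin{align}
|P(x)-e_{i\lambda}(x)|&\leq2\sigma\delta\|x\|^2&&\text{if }\delta\|x\|\leq1,\label{eq:local}\\
|\parta P(x)|&\leq(3\sigma)^{|\alpha|}\prod_l\max\bigl(1,|(\xi_l,x)|\bigr)^2&&\text{for all $x$ and $\alpha$}.\label{eq:global}
\end{align}
\end{lemma}

\begin{proof}
Put $y_l=(\xi_l,x)$. If $\delta\|x\|\leq1$, then all $q(y_l)$ and $e^{iy_l}$ have modulus at most $1$. Replace one factor at a time and use $|q(y)-e^{iy}|\leq|1+iy-e^{iy}|+y^2\leq2y^2$. This bounds the left side of \eqref{eq:local} by $2\sum y_l^2\leq2\sigma\delta\|x\|^2$.

From \eqref{eq:q}, $q'(y)=i-2y$, and $q''(y)=-2$ we see that $|q^{(d)}(y)|\leq3^d\max(1,|y|)^2$ for all $d\geq0$. A partial derivative of order $d$ of the $l$th factor of $P$ therefore has modulus at most $(3\|\xi_l\|)^d\max(1,|y_l|)^2$. In the product rule each of the $|\alpha|$ differentiations falls on one of the $r$ factors. Summing over these choices gives \eqref{eq:global}.
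\end{proof}

\begin{proposition}\label{prop:key}
If $w$ is quasi-analytic and $\lambda\in\Rn$, then $e_{i\lambda}$ is a limit of polynomials in $\opwp$.
\end{proposition}

\begin{proof}
We may assume $w\leq1$. Let $v_1,\ldots,v_n$ be a basis as in Definition~\ref{def:weights} and write $\lambda=\sum_j t_jv_j$. Let $b_{j,1},b_{j,2},\ldots$ be given by Lemma~\ref{lem:steps} for $v=v_j$ and $K=4n$. Define
\begin{equation*}
P_N(x)=\prod_{j=1}^n\prod_{m=1}^N q\bigl(\epsilon_{j,N}\,b_{j,m}\,(v_j,x)\bigr),\qquad
\epsilon_{j,N}=\frac{t_j}{b_{j,1}+\cdots+b_{j,N}}.
\end{equation*}
As $\epsilon_{j,N}\to0$, we may omit finitely many $N$ and assume that all $|\epsilon_{j,N}|\leq1$.

Apply Lemma~\ref{lem:product} to the $nN$ vectors $\epsilon_{j,N}b_{j,m}v_j$. Their sum is $\lambda$, the number $\sigma=\sum_j|t_j|\,\|v_j\|$ does not depend on $N$, and $\delta\to0$ as $N\to\infty$. By \eqref{eq:local}, $P_N\to e_{i\lambda}$ pointwise. By \eqref{eq:global}, on any given ball we have $|\parta P_N|\leq(3\sigma)^{|\alpha|}$ for all but finitely many $N$. Finally, \eqref{eq:global} and \eqref{eq:steps} give
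\begin{equation*}
|\parta P_N(x)|\leq(3\sigma)^{|\alpha|}\prod_{j=1}^n\prod_{m=1}^N\max\bigl(1,b_{j,m}|(v_j,x)|\bigr)^2\leq(3\sigma)^{|\alpha|}\,w(x)^{-1/2}
\end{equation*}
wherever $w(x)>0$. Thus $|\parta P_N|\,w\leq(3\sigma)^{|\alpha|}w^{1/2}$ on $\Rn$, and the right side vanishes at infinity. Lemma~\ref{lem:dominated} completes the proof.
\end{proof}

\subsection{Density of the admissible spaces}

To treat restricted sets of frequencies we need to know how $e_{i\lambda}$ depends on $\lambda$.

\begin{lemma}\label{lem:parameter}
Let $w$ be a weight that vanishes at infinity.
\begin{enumerate}
\item The map $\lambda\mapsto e_{i\lambda}$ is continuous from $\domain$ to $\opwp$.
\item If $w$ is quasi-analytic, $P\in\poly$, and $\lambda\in\domain$, then
\begin{equation*}
h^{-1}\bigl(Pe_{i(\lambda+hu_j)}-Pe_{i\lambda}\bigr)\to ix_jPe_{i\lambda}\quad\text{in }\opwp
\end{equation*}
as $h\to0$ with $\lambda+hu_j\in\domain$.
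\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a compact convex neighborhood of $\lambda$ in $\domain$ and let $\eta=\max_{\mu\in B}\|\ima\mu\|$. Then $\eta<\tau_w$ if $w$ is holomorphic, and $\eta=0$ otherwise. For a polynomial $Q$ of degree at most $d$ we have
\begin{equation*}
|\parta(Qe_{i\mu})(x)|\leq C_{Q,\alpha,B}\,(1+\|x\|)^d e^{\eta\|x\|}\quad(\mu\in B,\ x\in\Rn).
\end{equation*}
The product of the right side with $w$ vanishes at infinity for $d=0$, and for every $d$ if $w$ is quasi-analytic. With $Q=1$, Lemma~\ref{lem:dominated} gives (1). The value at $x$ of the quotient in (2) is $\int_0^1 ix_jP(x)e_{i(\lambda+thu_j)}(x)\,dt$. For small $h$ its derivatives therefore obey the bound for $Q=ix_jP$, and Lemma~\ref{lem:dominated} gives (2).
\end{proof}

The following list contains every space in \cite[Definition~4.11]{deJeu}.

\begin{definition}\label{def:admissible}
The \emph{admissible spaces} for a weight $w$ are:
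\begin{enumerate}
\item[(a)] the dense subspaces of $\schw$;
\item[(b)] if $w$ vanishes at infinity, the spaces $\trig(E)$ with $E$ dense in $\Rn$;
\item[(c)] if $w$ is quasi-analytic, the space $\poly$;
\item[(d)] if $w$ is quasi-analytic, the spaces $\trig(E)$ with $E$ somewhere dense in $\Rn$;
\item[(e)] if $w$ is holomorphic, the spaces $\trig(E)$ with $E\subset\domain$ such that no nonzero holomorphic function on $\domain$ vanishes on $E$.
\end{enumerate}
\end{definition}

\begin{theorem}[cf.\ {\cite[Theorem~4.13]{deJeu}}]\label{thm:density}
Every admissible space for a weight $w$ is a dense subspace of $\opwp$, and hence of $\opw$.
\end{theorem}

\begin{proof}
Let $L$ be admissible. We have $L\subset\opw$, by the boundedness of $w$, the observation following Lemma~\ref{lem:steps}, and Lemma~\ref{lem:parameter}. Closures below are taken in $\opwp$.

(a) Fix $\theta\in\test$ with $\theta(0)=1$. For $f\in\opw$ the functions $f_k(x)=\theta(x/k)f(x)$ converge pointwise to $f$ and satisfy $|\parta f_k|\leq C_\alpha\sum_{\beta\leq\alpha}|\partial^\beta f|$. By Lemma~\ref{lem:dominated}, $\test$ is dense. The inclusion of $\schw$ in $\opwp$ is continuous, so $\overline L\supset\schw\supset\test$.

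(b) By Lemma~\ref{lem:parameter}(1), $\overline L\supset\trig(\Rn)$. For $f\in\test$ put $f_k(x)=\sum_{\nu\in\Z^n}f(x+k\nu)$. This function is smooth and periodic. Its Fourier series converges to it uniformly on $\Rn$ with all derivatives, so $f_k\in\overline L$. For large $k$ the summands have disjoint supports, whence $|\parta f_k|\leq\sup|\parta f|$. Since $f_k\to f$ pointwise, Lemma~\ref{lem:dominated} gives $f\in\overline L$. Thus $\overline L\supset\test$.

(c) By Proposition~\ref{prop:key}, $\overline{\poly}$ contains $\trig(\Rn)$, which is dense by (b).

(d) Let $U$ be the interior of $\overline E$ in $\Rn$. Then $x^\alpha e_{i\lambda}\in\overline L$ for all $\alpha$ and all $\lambda\in U$. This holds for $\alpha=0$ by Lemma~\ref{lem:parameter}(1), and follows in general from Lemma~\ref{lem:parameter}(2), with $h$ real, by induction on $|\alpha|$. Fix $\lambda\in U$. By the product rule, multiplication by $e_{i\lambda}$ is a homeomorphism of $\opwp$. Hence $e_{i\lambda}\poly$ is dense by (c), and it lies in $\overline L$.

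(e) Let $T$ be a continuous linear functional on $\opwp$ that vanishes on $L$. By Lemma~\ref{lem:parameter}, the function $\lambda\mapsto\langle T,e_{i\lambda}\rangle$ is continuous on $\domain$ and complex differentiable in each variable, that is, holomorphic. It vanishes on $E$, hence everywhere. So $T=0$ by (b), and $L$ is dense by the Hahn--Banach theorem.
\end{proof}

\section{Subspaces with equal closure}\label{sec:general}

\subsection{The main theorem}\label{subsec:main}

The statement in \cite{deJeu} is the case of the following theorem in which $V$ is locally convex and the maps are continuous on $\op_{w_g}$. For quasi-analytic weights, the choices $L_g=\poly$ and $L_g=\test$ give \eqref{eq:translation}.

\begin{theorem}[cf.\ {\cite[Theorem~5.1]{deJeu}}]\label{thm:main}
Let $\gen$ be a nonempty subset of a topological vector space $V$. For each $g\in\gen$, let $w_g$ be a weight on some $\R^{n_g}$, let $f\mapsto f\cdot g$ be a continuous linear map from $\op_{w_g}^+$ to $V$, and let $L_g$ and $L_g'$ be admissible spaces for $w_g$. Put $L=\sum_{g\in\gen}L_g\cdot g$ and $L'=\sum_{g\in\gen}L_g'\cdot g$. Then:
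\begin{enumerate}
\item $L$ and $L'$ have the same closure.
\item $L^\perp=(L')^\perp=\bigcap_{g\in\gen}(L_g'\cdot g)^\perp$.
\item If $\gen$ is finite, $L$ and $L'$ have the same sequential closure.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:density} and continuity, $L_g'\cdot g\subset\overline{L_g\cdot g}\subset\overline L$ for each $g$. As $\overline L$ is a linear subspace, it contains $L'$. By symmetry we get (1), and (2) follows.

For (3), suppose that $\sum_g f'_{g,k}\cdot g\to v$ as $k\to\infty$, where $f'_{g,k}\in L_g'$. Since $L_g$ is dense in the metrizable space $\op_{w_g}^+$, there are $f_{g,k}\in L_g$ with $f_{g,k}-f'_{g,k}\to0$. As $\gen$ is finite, $\sum_g f_{g,k}\cdot g\to v$ as well. Again we conclude by symmetry.
\end{proof}

\subsection{Automatic continuity}\label{subsec:automatic}

We end with the situations of \cite[Theorems~5.3 and~5.4]{deJeu}, in which continuity need not be assumed. The argument is the closed graph argument given there. It requires no change of weight here, because $\opwp$ is a Fr\'echet space for every $w$. Indeed, a Cauchy sequence $f_k$ has a limit $f$ in $C^\infty(\Rn)$. The functions $\parta f_k\cdot w$ converge uniformly, and their limit must be $\parta f\cdot w$, which therefore vanishes at infinity.

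Fix a nonempty set $X\subset\Rn$. By a \emph{function space} we mean an LF-space of functions on $X$ in which convergence of a sequence implies pointwise convergence. Let $\testX$ be a function space whose defining Fr\'echet spaces $\testX^l$ are $C^\infty(\Rn)$-modules under pointwise multiplication. By the closed graph theorem, the multiplication $C^\infty(\Rn)\times\testX^l\to\testX^l$ is continuous in each argument separately. Consequently $C^\infty(\Rn)$ acts on the dual $\testX'$ by transposition, and for $g\in\testX'$ the map $f\mapsto f\cdot g$ is continuous from $C^\infty(\Rn)$ to $\testX'$ with its weak topology.

\begin{theorem}\label{thm:automatic}
Let $\gen$ be a nonempty subset of a topological vector space $V$, and let $w_g$ $(g\in\gen)$ be weights on $\Rn$. The conclusions of Theorem~\textup{\ref{thm:main}} hold in each of the following cases, where $\testX$ is as above:
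\begin{enumerate}
\item $V\subset\testX'$ has a topology weaker than the weak topology, and each $\op_{w_g}\cdot g$ lies in $V$.
\item $V\subset\testX'$ is an LF-space with a topology stronger than the weak topology, and each $\op_{w_g}\cdot g$ lies in one of its defining Fr\'echet spaces $V^l$.
\item $V$ is a function space, products are pointwise, and each $\op_{w_g}\cdot g$ lies in one of its defining Fr\'echet spaces $V^l$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be $\testX'$ with the weak topology in the first two cases, and $\C^X$ with the product topology in the third. The map $f\mapsto f\cdot g$ is continuous from $\op_{w_g}^+$ to $H$. In the first case it is therefore continuous as a map to $V$. In the other cases $V^l$ is continuously included in the Hausdorff space $H$. So the map from $\op_{w_g}^+$ to $V^l$ has a closed graph and is continuous. Theorem~\ref{thm:main} now applies.
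\end{proof}

When $V$ (in the first case) or each $V^l$ (in the other two) is a $C^\infty(\Rn)$-module, the required inclusions hold for all weights. This gives \cite[Theorem~1.2 and Corollary~5.5]{deJeu}.

\begin{thebibliography}{99}

\bibitem{Bang}
T.~Bang, The theory of metric spaces applied to infinitely differentiable functions, {\it Math.\ Scand.\ }{\bf 1} (1953), 137--152.

\bibitem{HLP}
G.H.~Hardy, J.E.~Littlewood, and G.~P\'olya, ``Inequalities,'' 2nd edition, Cambridge University Press, Cambridge, 1952.

\bibitem{Hormander}
L.~H\"ormander, ``The analysis of linear partial differential operators I,'' Springer Verlag, Berlin, 1983.

\bibitem{deJeuMoments}
M.F.E.~de~Jeu, Determinate multidimensional measures, the extended Carleman theorem and quasi-analytic weights, {\it Ann.\ Probab.\ }{\bf 31} (2003), 1205--1227.

\bibitem{deJeu}
M.F.E.~de~Jeu, Subspaces with equal closure, {\it Constr.\ Approx.\ }{\bf 20} (2004), 93--157. Numbering as in arXiv:math/0111015.

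\bibitem{KoehlerWu}
F.~Koehler and B.~Wu, Constructive approximation under Carleman's condition, with applications to smoothed analysis, preprint, 2025, arXiv:2512.04371.

\bibitem{Matsuno}
T.~Matsuno, Numerical integrations of the primitive equations by a simulated backward difference method, {\it J.\ Meteor.\ Soc.\ Japan }{\bf 44} (1966), 76--84.

\bibitem{Musin}
I.Kh.~Musin, On weighted polynomial approximation, preprint, 2017, arXiv:1712.09314.

\bibitem{Nachbin}
L.~Nachbin, On the weighted approximation of continuously differentiable functions, {\it Proc.\ Amer.\ Math.\ Soc.\ }{\bf 111} (1991), 481--485.

\bibitem{Ostrowski}
A.~Ostrowski, \"Uber quasianalytische Funktionen und Bestimmtheit asymptotischer Entwicklungen, {\it Acta Math.\ }{\bf 53} (1929), 181--266.

\bibitem{Zapata}
G.~Zapata, Bernstein approximation problem for differentiable functions and quasi-analytic weights, {\it Trans.\ Amer.\ Math.\ Soc.\ }{\bf 182} (1973), 503--509.

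\end{thebibliography}
\end{document}
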